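\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\dimh{\dim_{\textup{H}}}
\def\dimb{\dim_{\textup{B}}}
\def\HH{\mathcal{H}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\NN{\mathbb{N}}
\def\DD{\mathcal{D}}
\def\proj{\operatorname{proj}}

\begin{document}

\title[The Hausdorff measure of statistically self-affine carpets]{The Hausdorff measure and a cube root condition for statistically self-affine carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A78, 28A80; Secondary 60J80, 60G50}
\keywords{Hausdorff measure, self-affine carpets, fractal percolation, gauge functions, small deviations}

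\begin{abstract}
For every statistically self-affine carpet $K$ of Gatzouras and Lalley, built on an $m\times n$ grid with $m<n$, we decide which of
$$
\HH^{\dimh K}(K)=0,\qquad 0<\HH^{\dimh K}(K)<+\infty,\qquad \HH^{\dimh K}(K)=+\infty
$$
holds almost surely on non-extinction. Let $M_i$ be the mean number of rectangles kept in the $i$-th column, ignoring columns that are never used. The measure is infinite if and only if the $M_i$ are not all equal and
$$
\sum_i M_i^{(\log m/\log n)^{1/3}}\log M_i>0.
$$
It is positive and finite exactly in two cases of deterministic fibres, and it vanishes otherwise. We also locate the critical gauge functions on both sides of the cube root threshold. In particular, unlike for Bedford--McMullen carpets, $\dimh K<\dimb K$ does not force the measure to be infinite.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The Hausdorff dimension of a set $K$ is the exponent at which $\HH^s(K)$ drops from $+\infty$ to $0$. It gives no information on the value taken at that exponent. For a self-similar set with the open set condition, this value is positive and finite. Two classical changes to the construction push it in opposite directions. Randomness makes it zero outside a degenerate case, see \cite{G87,GMW88}. Self-affinity tends to make it infinite. Answering a question of McMullen \cite{M84}, Peres \cite{P94} showed that a Bedford--McMullen carpet \cite{B84,M84} satisfies
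\begin{equation}\label{dich}
\text{either}\quad 0<\HH^{\dimh K}(K)<+\infty\quad\text{or}\quad \HH^{\dimh K}(K)=+\infty,
\end{equation}
and that the second case occurs precisely when $\dimh K<\dimb K$. Qiu and Wang established \eqref{dich} for Bara\'nski carpets in \cite{QW24}. More recently, complementing work of Z. Feng \cite{Fe24}, they proved it for sets coded by subshifts with weak specification \cite{QW26}. In this paper we ask McMullen's question for carpets that are both random and self-affine. Which of the two effects prevails?

\medskip

Fix integers $2\le m<n$ and put
$$
\theta=\frac{\log m}{\log n}\in(0,1).
$$
Let $A$ be a random subset of $\{0,\dots,m-1\}\times\{0,\dots,n-1\}$, with an arbitrary distribution. Let $\DD$ be the set of digits $d$ with $p_d:=\PP(d\in A)>0$. To each finite word $u$ over $\DD$, including the empty word, attach an independent copy $A_u$ of $A$. A word $d_1\cdots d_k$ is \emph{retained} if $d_j\in A_{d_1\cdots d_{j-1}}$ for all $j\le k$. Write $T_k$ for the set of retained words of length $k$, and $\partial T\subseteq\DD^\NN$ for the set of infinite words all of whose prefixes are retained. The set
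$$
K=\Pi(\partial T),\qquad\text{where}\quad \Pi\big((i_k,j_k)_{k\ge1}\big)=\sum_{k\ge1}\big(i_km^{-k},\,j_kn^{-k}\big),
$$
is a \emph{statistically self-affine carpet}, or \emph{random carpet} for short. Let $N_i$ be the number of digits of $A$ with first coordinate $i$, and set
$$
N=\#A,\qquad M_i=\EE N_i,\qquad I=\{i:M_i>0\}.
$$
We work throughout under the following hypothesis, which gives $\PP(K\neq\emptyset)>0$:
\begin{equation}\label{assume}
\textbf{Assumption:}\qquad \EE N>1.
\end{equation}

These sets were introduced by Gatzouras and Lalley \cite{GL94}. They proved that, almost surely on $\{K\ne\emptyset\}$, the Hausdorff dimension of $K$ equals
\begin{equation}\label{dim}
s:=\frac1{\log m}\min_{\theta\le t\le1}\psi(t),\qquad\text{where}\quad\psi(t)=\log\sum_{i\in I}M_i^t.
\end{equation}
Barral and Feng \cite{BF21} extended the formula to random sponges, and Barral and Brunet \cite{BB25} treated fractal percolation on sponges with unequal contraction ratios. These works concern dimensions. As far as we know, the value of $\HH^s(K)$ has not been determined for random carpets.

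The answer involves two conditions. We say that $K$ has \emph{uniform mean fibres} if $M_i$ is the same for all $i\in I$. The \emph{cube root condition} is
\begin{equation}\tag{\textbf{c.r.}}\label{CR}
K\text{ does not have uniform mean fibres, and }\ \sum_{i\in I}M_i^{\theta^{1/3}}\log M_i>0.
\end{equation}
The \emph{deterministic fibre condition} is
\begin{equation}\tag{\textbf{d.f.}}\label{DF}
\left\{\begin{aligned}
&\text{there is an integer $M$ with $N_i=M$ a.s. for all $i\in I$, \textbf{or}}\\
&\text{$N$ is a.s. constant and $N_i\le1$ a.s. for all $i\in I$.}
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{th1}
Let $K$ be a random carpet. Almost surely on $\{K\neq\emptyset\}$,
\begin{align}
\eqref{CR}&\iff\HH^s(K)=+\infty,\tag{a}\\
\eqref{DF}&\iff0<\HH^s(K)<+\infty,\tag{b}\\
\text{neither \eqref{CR} nor \eqref{DF}}&\iff\HH^s(K)=0.\tag{c}
\end{align}
In case \textup{(a)}, $\HH^s$ is not $\sigma$-finite on $K$.
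\end{theorem}

The conditions on the left are exhaustive and, by Lemma \ref{cases}, mutually exclusive. So only the implications ``$\Longrightarrow$'' need a proof. For non-random $A$ all the $M_i$ are at least $1$, and Theorem \ref{th1} reduces to the theorem of Peres. For random $A$, the transition in \eqref{CR} is invisible to the dimension formula. In Example \ref{ex1} we give carpets on $2\times n$ grids whose Hausdorff dimension is the same for all $n\ge3$, while the measure is infinite for $n\le10$ and zero for $n\ge11$.

\medskip

Our second aim is to measure how far $\HH^s(K)$ is from being positive and finite. Let $\tau$ be the largest point of $[\theta,1]$ at which the minimum in \eqref{dim} is attained, and put
\begin{equation}\label{consts}
\beta=\frac{\log\tau}{\log\theta}\in[0,1],\qquad \sigma^2=\psi''(\tau),\qquad c_*=\frac32\big(3\pi^2\sigma^2\tau^2\big)^{1/3}.
\end{equation}
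For $\gamma>0$ and $c\ge0$, let $\varphi_\gamma$ and $\phi_c$ be gauge functions such that, for all large real $t$,
$$
\varphi_\gamma(m^{-t})=m^{-st}\exp\Big(-\frac{t^\beta}{(\log t)^\gamma}\Big),\qquad
\phi_c(m^{-t})=m^{-st}\exp\big(ct^{1/3}\big).
$$

\begin{theorem}\label{th2}
Let $K$ be a random carpet without uniform mean fibres, and suppose that $\tau<1$. Almost surely on $\{K\ne\emptyset\}$, we have:
\begin{enumerate}[(a)]
\item if $\beta=1$, then $\HH^{\varphi_\gamma}(K)=+\infty$ for $\gamma>2$, and $\HH^{\varphi_\gamma}(K)=0$ for $\gamma<2$;
\item if $\frac13<\beta<1$, then $\HH^{\varphi_\gamma}(K)=+\infty$ for $\gamma>1$, and $\HH^{\varphi_\gamma}(K)=0$ for $\gamma\le1$;
\item if $0<\beta\le\frac13$, then $\HH^{\phi_c}(K)=+\infty$ for $c>c_*$, and $\HH^{\phi_c}(K)=0$ for $c<c_*$.
\end{enumerate}
Each of the infinite measures above is not $\sigma$-finite on $K$.
\end{theorem}

For non-random carpets $\beta=1$, and (a) is contained in \cite{P94}. The regimes (b) and (c) occur only in the random setting. The method also applies to the projection $\proj K$ of $K$ onto the horizontal axis, whose dimension $\min_{[0,1]}\psi/\log m$ was found by Dekking and Grimmett \cite{DG88} and Falconer \cite{F89}.

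\begin{corollary}\label{cor1}
Suppose that $\psi'(0)<0<\psi'(1)$, and let $\tau_0$ be the zero of $\psi'$. Define $c_*$ and $\phi_c$ with $\tau_0$ and $\psi(\tau_0)/\log m$ in place of $\tau$ and $s$. Almost surely on $\{K\neq\emptyset\}$, we have $\HH^{\phi_c}(\proj K)=+\infty$ for $c>c_*$, and $\HH^{\phi_c}(\proj K)=0$ for $c<c_*$. In particular, $\proj K$ has zero Hausdorff measure in its dimension.
\end{corollary}

Let us explain informally where the cube root comes from. We start from the idea of Qiu and Wang \cite[Section 4]{QW24}, which goes back to Peres \cite{P94}. One replaces the optimal probability vector by a sequence of vectors that converges to it slowly. An approximate square sees the two coordinates up to different times, so this drift produces a first order gain at a second order cost. In \cite{P94,QW24} the drift at step $k$ has size $1/\log k$. Gains of order $k^b$ with $\frac12<b<1$ are used in \cite{QW26}.

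In a random carpet with $\theta<\tau<1$, the columns selected by the optimal vector are critical branching processes in a random environment. Let $S_k$ be the logarithm of the expected population of a column after $k$ steps. A gain at level $k$ requires $S_{\theta k}>\tau S_k>0$, so $S_k$ can grow no faster than $k^\beta$. If $\beta\le\frac12$, the fluctuations of a product measure destroy the gain. We therefore impose the drift by confining $S_k$ to a moving tube. A tube of width $k^\beta$ costs about $k^{1-2\beta}$, and this is smaller than the gain $k^\beta$ exactly when $\beta>\frac13$. For $\beta\le\frac13$, the same small deviation estimates yield efficient covers.

We borrow two further tools. The random measure is controlled by the second moment method for percolation on trees, as in Lyons \cite{L92}. The tube estimates are of the type due to Mogul'skii \cite{Mo74}. They are responsible for the cube root corrections in branching random walks \cite{FZ10,FHS12,J12}, and $c_*$ has the same form as Jaffuel's critical barrier constant \cite{J12}.

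Theorem \ref{th1} covers all random carpets. Theorem \ref{th2} leaves open the endpoints $\gamma=2$ in (a) and $c=c_*$ in (c). We do not determine the critical gauge when $\tau=1$ or when the mean fibres are uniform, and we do not treat sponges.

\medskip

In Section \ref{sec2} we fix notation and restate the conditions in terms of $\tau$. Section \ref{sec3} reduces the study of $\HH^\varphi(K)$ to a problem on a random walk, and collects the estimates on this walk. The lower and upper bounds in Theorem \ref{th2} are proved in Sections \ref{sec4} and \ref{sec5}. Theorem \ref{th1} is proved in Section \ref{sec6}. Section \ref{sec7} contains the proof of Corollary \ref{cor1} and two examples.

\section{Conditions}\label{sec2}

We first record the dimension formulas. The one for the box dimension is used only in Section \ref{sec7}.

\begin{proposition}[\cite{GL94}, see also \cite{BF21}]\label{GL}
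Almost surely on $\{K\neq\emptyset\}$,
$$
\dimh K=s,\qquad \dimb K=\frac1{\log m}\Big(\theta\psi(1)+(1-\theta)\min_{0\le t\le1}\psi(t)\Big).
$$
\end{proposition}

Write
$$
h=\psi(\tau)=s\log m.
$$
Then $h>0$. Indeed, either some $M_i$ exceeds $1$, or $M_i^\tau\ge M_i$ for all $i$ and \eqref{assume} applies.

\begin{lemma}\label{cases}
Exactly one of the following holds:
\begin{enumerate}[(I)]
\item $K$ does not have uniform mean fibres, and $\frac13<\beta\le1$;
\item $K$ does not have uniform mean fibres, and $0<\beta\le\frac13$;
\item $\tau=1$;
\item $M_i=M>1$ for all $i\in I$, and $\tau=\theta$.
\end{enumerate}
Case \textup{(I)} is equivalent to \eqref{CR}, and it is incompatible with \eqref{DF}.
\end{lemma}

\begin{proof}
If $M_i=M$ for all $i\in I$, then $\psi$ is affine with slope $\log M$, and we are in (IV) or (III) according as $M>1$ or $M\le1$. Otherwise $\psi$ is strictly convex, and one of (I)--(III) holds. In this situation
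$$
\beta>\tfrac13\iff\tau<\theta^{1/3}\iff\psi'(\theta^{1/3})>0,
$$
which is \eqref{CR}. Under \eqref{DF}, either the mean fibres are uniform or all $M_i\le1$, so \eqref{CR} fails.
\end{proof}

For a finite or infinite word $u$, we write $|u|$ for its length and $u|_k$ for its prefix of length $k$. If $u$ is finite, $[u]$ is the cylinder of infinite words that begin with $u$. For a word $u$ over $\DD$, the \emph{column word} $\bar u$ is the word over $I$ formed by the first coordinates of its digits. We put $p(d_1\cdots d_k)=p_{d_1}\cdots p_{d_k}$, which is the probability that $d_1\cdots d_k$ is retained. A superscript $u$ on a random object means that it is built from $(A_{uz})_z$ instead of $(A_z)_z$.

Let $\lambda$ be the Bernoulli measure on $I^\NN$ with weights $M_i^\tau e^{-h}$. The \emph{column walk} is
$$
S_k(x)=\sum_{j=1}^k\log M_{x_j},\qquad x\in I^\NN,
$$
with $S_0=0$. The same notation is used for words $x$ of length at least $k$. For $w\in I^k$,
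\begin{equation}\label{basic}
\lambda[w]=e^{\tau S_k(w)-kh},\qquad \sum_{u:\,\bar u=w}p(u)=e^{S_k(w)}.
\end{equation}
Under $\lambda$, the steps of $S_k$ are independent and bounded, with mean $\psi'(\tau)$ and variance $\sigma^2$.

\section{Approximate squares and observations on the column walk}\label{sec3}

\subsection{Approximate squares}\label{sec3.1}

Let $\ell(k)=\lceil\theta k\rceil$. For $k\ge1$, the \emph{approximate square} of level $k$ around $v\in\DD^\NN$ is
$$
Q_k(v)=\big\{v'\in\DD^\NN:\ v'|_{\ell(k)}=v|_{\ell(k)},\ \bar v'|_k=\bar v|_k\big\}.
$$
We say that it lies \emph{over} the word $\bar v|_k$. The squares of level $k$ partition $\DD^\NN$. Their images under $\Pi$ lie in distinct cells of a grid with mesh $m^{-k}\times n^{-\ell(k)}$, and $m^{-k}/n\le n^{-\ell(k)}\le m^{-k}$. Hence:
\begin{itemize}
\item each image is covered by four sets of diameter at most $m^{-k}$;
\item a set of diameter at most $m^{-k+1}$ meets at most $C_0=C_0(m,n)$ of the images.
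\end{itemize}

A \emph{gauge function} is a continuous increasing function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$. Given $\varphi$, we define $\omega(k)$ by $\varphi(m^{-k})=e^{-kh+\omega(k)}$. The central quantity of this paper is
$$
\Delta_k(x)=\min_{\ell(k)\le l\le k}S_l(x)-\tau S_k(x).
$$
By \eqref{basic}, for $w\in I^k$,
\begin{equation}\label{key}
\varphi(m^{-k})\min_{\ell(k)\le l\le k}e^{S_l(w)}=\lambda[w]\,e^{\Delta_k(w)+\omega(k)}.
\end{equation}
The next two propositions bound $\HH^\varphi(K)$ in terms of $\Delta_k$ alone.

\begin{proposition}\label{cover}
Let $F_k:I^k\to[0,\infty)$ satisfy $\sum_k\int F_k(x|_k)\,d\lambda(x)<\infty$. Suppose that for every $x\in I^\NN$ there are infinitely many $k$ with
$$
e^{\Delta_k(x)+\omega(k)}\le F_k(x|_k).
$$
Then $\HH^\varphi(K)=0$ almost surely.
\end{proposition}

\begin{proof}
For $w\in I^k$, let $Z(w)$ be the number of squares of level $k$ over $w$ that meet $\partial T$. Let $\ell(k)\le l\le k$. Each of these squares provides a retained word of length $l$ with column word $w|_l$. Distinct squares provide distinct words, since $l\ge\ell(k)$. So $\EE Z(w)\le e^{S_l(w)}$ by \eqref{basic}.

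Call $w\in I^k$ \emph{good} if $e^{\Delta_k(w)+\omega(k)}\le F_k(w)$. By \eqref{key},
$$
\EE\sum_{k\ge1}\ \sum_{w\in I^k\text{ good}}Z(w)\varphi(m^{-k})\le\sum_{k\ge1}\int F_k\,d\lambda<\infty.
$$
Thus the random series converges almost surely. For every $k_0$, the squares counted in its terms with $k\ge k_0$ cover $\partial T$. Letting $k_0\to\infty$ gives $\HH^\varphi(K)=0$.
\end{proof}

\begin{proposition}\label{energy}
Suppose that there are a Borel probability measure $\nu$ on $I^\NN$ and a constant $C$ such that
\begin{equation}\label{hyp}
\nu[w]\le Ck^{-3}\lambda[w]\,e^{\Delta_k(w)+\omega(k)}\qquad\text{for all }k\ge1,\ w\in I^k.
\end{equation}
Then, almost surely on $\{K\neq\emptyset\}$, $\HH^\varphi$ is not $\sigma$-finite on $K$.
\end{proposition}

\begin{proof}
Write $\varphi_k=\varphi(m^{-k})$. By \eqref{key}, the hypothesis says that
\begin{equation}\label{hyp2}
\nu[w]e^{-S_l(w)}\le Ck^{-3}\varphi_k\qquad\text{for }w\in I^k,\ \ell(k)\le l\le k.
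\end{equation}

\emph{Step 1. A random measure.} The formula $\rho[u]=\nu[\bar u]\,p(u)\,e^{-S_{|u|}(\bar u)}$ defines a probability measure $\rho$ on $\DD^\NN$. Set
$$
\mu_g=\sum_{u\in T_g}p(u)^{-1}\rho|_{[u]},\qquad g\ge1.
$$
For each cylinder, its $\mu_g$-measure is a non-negative martingale in $g$. Almost surely all these martingales converge, and the limits define a finite measure $\mu$ carried by $\partial T$.

\emph{Step 2. The second moment.} If $u,u'\in\DD^g$ have longest common prefix $z$, then
$$
\PP(u,u'\in T_g)\le C_1\frac{p(u)p(u')}{p(z)},\qquad C_1=\big(\min_{d\in\DD}p_d\big)^{-2}.
$$
Let $g\ge k$. We estimate $\EE\sum_Q\mu_g(Q)^2$, where $Q$ runs over the squares of level $k$. It is an integral with respect to $\rho\times\rho$ over the pairs $(v,v')$ with $v'\in Q_k(v)$. We split these pairs according to the length $l\ge\ell(k)$ of the longest common prefix $z$ of $v|_g$ and $v'|_g$.

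Suppose that $l\le k$. If $w\in I^k$ and $\bar z=w|_l$, the set $\{v\in[z]:\bar v|_k=w\}$ has $\rho$-measure $\nu[w]p(z)e^{-S_l(w)}$. By \eqref{basic} and \eqref{hyp2}, the pairs with this value of $l$ contribute at most
$$
C_1\sum_{w\in I^k}\ \sum_{z:\,\bar z=w|_l}\frac{\big(\nu[w]p(z)e^{-S_l(w)}\big)^2}{p(z)}
=C_1\sum_{w\in I^k}\nu[w]^2e^{-S_l(w)}\le C_1Ck^{-3}\varphi_k.
$$
If $l>k$, they contribute at most
$$
C_1\sum_{z\in\DD^l}\frac{\rho[z]^2}{p(z)}=C_1\sum_{w\in I^l}\nu[w]^2e^{-S_l(w)}\le C_1Cl^{-3}\varphi_l\le C_1Cl^{-3}\varphi_k.
$$
Summing over $l$, we obtain a constant $C_2$ with
\begin{equation}\label{second}
\EE\sum_Q\mu_g(Q)^2\le C_2k^{-2}\varphi_k\qquad\text{for all }g\ge k\ge1.
\end{equation}
Taking $k=1$ shows that the total mass of $\mu_g$ is bounded in $L^2$. Hence the total mass of $\mu$ has mean $1$, and $\PP(\mu\ne0)>0$. By \eqref{second} and Fatou's lemma,
$$
\EE\int\sum_{k\ge1}\frac{\mu(Q_k(v))}{\varphi_k}\,d\mu(v)<\infty.
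$$
So, almost surely, $\mu(Q_k(v))/\varphi_k\to0$ for $\mu$-almost every $v$.

\emph{Step 3. Densities.} Fix such a realization, and let $E\subseteq\mathbb R^2$ satisfy $\HH^\varphi(E)<\infty$. For $\epsilon>0$ and $k_0\ge1$, put
$$
G=\{v:\mu(Q_k(v))\le\epsilon\varphi_k\text{ for all }k\ge k_0\}.
$$
If $U$ has diameter $|U|\in[m^{-k},m^{-k+1})$ with $k\ge k_0$, then $\mu(G\cap\Pi^{-1}U)\le C_0\epsilon\varphi(|U|)$. The same bound holds when $|U|=0$. It follows that $\mu(G\cap\Pi^{-1}E)\le C_0\epsilon\HH^\varphi(E)$, where $\mu$ is read as an outer measure. Letting $k_0\to\infty$ and then $\epsilon\to0$, we get $\mu(\Pi^{-1}E)=0$. Therefore $\HH^\varphi$ is not $\sigma$-finite on $K$ whenever $\mu\neq0$.

\emph{Step 4. Probability one.} For $u\in T_g$, the set $K$ contains an invertible affine image of $K^u$. Such maps preserve $\sigma$-finiteness of $\HH^\varphi$, because a Lipschitz image of a planar set $U$ is covered by boundedly many sets of diameter $|U|$. Given $T_g$, the events $\{\mu^u\ne0\}$, $u\in T_g$, are independent and have the same positive probability. By \eqref{assume}, $\#T_g\to\infty$ almost surely on $\{K\ne\emptyset\}$. So, almost surely on this event, $\mu^u\neq0$ for some retained $u$.
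\end{proof}

\subsection{Some observations on the column walk}\label{sec3.2}

From here to the end of Section \ref{sec5}, we assume the hypotheses of Theorem \ref{th2}. Then $\sigma>0$. Put
$$
W_k=S_k-k\psi'(\tau),\qquad\kappa=\frac{\pi^2\sigma^2}{2}.
$$
If $\beta<1$, then $\theta<\tau<1$, so $\psi'(\tau)=0$ and $W_k=S_k$. If $\beta=1$, then $\tau=\theta$ and $\psi'(\tau)\ge0$. Since
$$
S_l-\tau S_k=W_l-\tau W_k+(l-\tau k)\psi'(\tau),
$$
in both cases we have
\begin{equation}\label{sandwich}
\min_{\ell(k)\le l\le k}W_l-\tau W_k\ \le\ \Delta_k\ \le\ W_{\ell(k)}-\tau W_k+\psi'(\tau).
\end{equation}
We also note that, by elementary calculus,
\begin{equation}\label{cstar}
c_*=\min_{b>0}\big(3\kappa b^{-2}+\tau b\big).
\end{equation}

The following lemma is a standard form of Mogul'skii's estimate \cite{Mo74}. We include the short proof.

\begin{lemma}\label{mog}
For each $\epsilon\in(0,1)$ there are $R,C>0$ and an integer $b_0\ge1$ such that the following hold for every interval $J$ of length $b\ge b_0$.
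\begin{enumerate}[(a)]
\item For all $y\in\mathbb R$ and all integers $L\ge0$,
$$
\lambda\big(y+W_j\in J\text{ for }0\le j\le L\big)\le Ce^{-(1-\epsilon)\kappa L/b^2}.
$$
\item If $y$ is in the middle third of $J$ and $L=\lceil Rb^2\rceil$, then with $\lambda$-probability at least $e^{-(1+\epsilon)\kappa L/b^2}$ we have $y+W_j\in J$ for $0\le j\le L$, and $y+W_L$ is in the middle fifth of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Brownian motion with variance $\sigma^2$, killed on leaving $(0,1)$, has transition density $2\sum_{r\ge1}e^{-r^2\kappa t}\sin(r\pi y)\sin(r\pi z)$. So we can fix a large $R$ with two properties. From every starting point, the probability of staying in $[0,1]$ up to time $R$ is less than $e^{-(1-\epsilon/2)\kappa R}$. From every point of $[\frac13,\frac23]$, the probability of staying in $(0,1)$ up to time $R$ and ending in $(\frac25,\frac35)$ is greater than $e^{-(1+\epsilon)\kappa R}$.

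The first event is closed in path space and the second is open. Hence, by Donsker's theorem, for large $b$ the same bounds hold for the rescaled walk run for $L_b=\lceil Rb^2\rceil$ steps. They are uniform in the starting point, by compactness. Since $R\le L_b/b^2\to R$, this gives (b), and it gives (a) with $C=1$ for $L=L_b$. For general $L$, apply the Markov property at the multiples of $L_b$, and take $C=e^{\kappa(R+1)}$.
\end{proof}

The next lemma replaces the slowly varying product measures of \cite{P94,QW24}. The function $f$ is the accumulated drift, and $b$ is the allowed fluctuation.

\begin{lemma}\label{tube}
Let $f$ and $b$ be $C^1$ functions on a half-line such that
$$
b(t)\to+\infty,\qquad b(t)b'(t)\to0,\qquad b(t)f'(t)\to0\qquad\text{as }t\to\infty.
$$
For each $\epsilon>0$ there are a probability measure $\nu$ on $I^\NN$ and constants $k_0,C$ such that, for all $k\ge k_0$ and all $w\in I^k$ with $\nu[w]>0$,
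\begin{gather}
f(k)-C\le W_k(w)\le f(k)+b(k)+C,\label{tube1}\\
\log\frac{\nu[w]}{\lambda[w]}\le(1+\epsilon)\kappa\sum_{j=k_0}^kb(j)^{-2}+C.\label{tube2}
\end{gather}
\end{lemma}

\begin{proof}
Choose $\delta\in(0,\frac14)$ with $(1+\delta)^2(1-2\delta)^{-2}\le1+\epsilon$. Let $R$ and $b_0$ be given by Lemma \ref{mog} for $\delta$. Starting from a large integer $k_0$, define
$$
J_r=f(k_r)+b(k_r)[\delta,1-\delta],\qquad L_r=\lceil R|J_r|^2\rceil,\qquad k_{r+1}=k_r+L_r.
$$
We have $L_r=O(b(k_r)^2)$. As $(b^2)'\to0$, the function $b$ varies by $o(b(k_r))$ on $[k_r,k_{r+1}]$. As $bf'\to0$, the same is true of $f$. So, if $k_0$ is large enough, then for all $r\ge0$:
\begin{itemize}
\item $|J_r|\ge b_0$, and $J_r\subseteq[f(t),f(t)+b(t)]$ for all $t\in[k_r,k_{r+1}]$;
\item the middle fifth of $J_r$ lies in the middle third of $J_{r+1}$;
\item $L_r/b(k_r)^2\le(1+\delta)\sum_{k_r<j\le k_{r+1}}b(j)^{-2}$.
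\end{itemize}

Fix a word $w_0\in I^{k_0}$, and choose $y_0$ so that $y_0+W_{k_0}(w_0)$ is the centre of $J_0$. We define $\nu$ block by block, starting with $\nu[w_0]=1$. Suppose that the first $k_r$ symbols have been chosen and that $y_0+W_{k_r}$ is in the middle third of $J_r$. Choose the next $L_r$ symbols according to $\lambda$, conditioned on the event that $y_0+W_k$ stays in $J_r$ for $k_r\le k\le k_{r+1}$ and ends in the middle fifth of $J_r$. By the second property above, the construction can be continued. By the first, \eqref{tube1} holds.

By Lemma \ref{mog}(b), the $r$-th conditioning multiplies the density of $\nu$ with respect to $\lambda$ by at most $\exp((1+\delta)\kappa L_r/|J_r|^2)$. With the third property, this gives \eqref{tube2} for $k=k_r$. For $k_r<k<k_{r+1}$, sum over the extensions of $w$ of length $k_{r+1}$. This adds at most $(1+\delta)\kappa(R+1)$ to the right side of \eqref{tube2}.
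\end{proof}

\section{Proof of the lower bounds in Theorem \ref{th2}}\label{sec4}

In each case we take $\nu$ from Lemma \ref{tube} and apply Proposition \ref{energy}. It suffices to check \eqref{hyp} for large $k$ and for words with $\nu[w]>0$. For such a word, \eqref{tube1} applies to all its prefixes of length at least $k_0$. If $f$ is eventually non-decreasing, \eqref{sandwich} and \eqref{tube1} give
\begin{equation}\label{gain}
\Delta_k(w)\ge f(\theta k)-\tau f(k)-\tau b(k)-O(1).
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorem \ref{th2}\textup{(a)} and \textup{(b)}]
Here $\omega(k)=-k^\beta(\log k)^{-\gamma}$. Choose $\gamma'\in(2,\gamma)$ in case (a), and $\gamma'\in(1,\gamma)$ in case (b). Put
$$
f(t)=t^\beta(\log t)^{1-\gamma'}.
$$
Since $\theta^\beta=\tau$, the mean value theorem gives, for large $k$,
\begin{align*}
f(\theta k)-\tau f(k)&=\tau k^\beta\big((\log\theta k)^{1-\gamma'}-(\log k)^{1-\gamma'}\big)\\
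&\ge\tau(\gamma'-1)|\log\theta|\,\frac{k^\beta}{(\log k)^{\gamma'}}.
\end{align*}
We choose the width of the tube as follows:
\begin{align*}
b(t)&=(\log t)^\eta,& \tfrac{\gamma'}2&<\eta<\gamma'-1,&&\text{in case (a)},\\
b(t)&=t^\eta,& \tfrac{1-\beta}2&<\eta<\min\{\beta,1-\beta\},&&\text{in case (b)}.
\end{align*}
The first interval is non-empty because $\gamma'>2$. The second is non-empty because $\frac13<\beta<1$, and it forces $\eta<\frac12$. In both cases the hypotheses of Lemma \ref{tube} hold, and
$$
b(k)+\sum_{j=k_0}^kb(j)^{-2}=o\Big(\frac{k^\beta}{(\log k)^{\gamma'}}\Big).
$$
Also $|\omega(k)|=o(k^\beta(\log k)^{-\gamma'})$. By \eqref{gain} and \eqref{tube2}, there is $c_1>0$ such that, for large $k$,
$$
\Delta_k(w)+\omega(k)-\log\frac{\nu[w]}{\lambda[w]}\ge c_1\frac{k^\beta}{(\log k)^{\gamma'}}\ge3\log k.
$$
This is \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th2}\textup{(c)}]
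Here $\omega(k)=ck^{1/3}$ with $c>c_*$. By \eqref{cstar}, there are $B,\epsilon>0$ with
$$
c_1:=c-\tau B-3(1+\epsilon)\kappa B^{-2}>0.
$$
Apply Lemma \ref{tube} with $f=0$ and $b(t)=Bt^{1/3}$. Since $\sum_{j\le k}j^{-2/3}\le3k^{1/3}$, \eqref{gain} and \eqref{tube2} give
$$
\Delta_k(w)+\omega(k)-\log\frac{\nu[w]}{\lambda[w]}\ge c_1k^{1/3}-O(1),
$$
and \eqref{hyp} follows.
\end{proof}

\section{Proof of the upper bounds in Theorem \ref{th2}}\label{sec5}

We use Proposition \ref{cover}. In each case we define functions $F_k$, and we show that no $x\in I^\NN$ satisfies
\begin{equation}\label{bad}
\Delta_k(x)+\omega(k)>\log F_k(x|_k)\qquad\text{for all large }k.
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem \ref{th2}\textup{(a)} and \textup{(b)}]
By Hoeffding's inequality, there is $c_0>0$ with $\sup_k\int e^{c_0W_k^2/k}\,d\lambda<\infty$. Take
$$
F_k=k^{-2}e^{c_0W_k^2/k}.
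$$
Suppose that $x$ satisfies \eqref{bad}. Then, for large $k$,
\begin{equation}\label{bad1}
\Delta_k(x)>\frac{k^\beta}{(\log k)^\gamma}-2\log k+\frac{c_0W_k(x)^2}{k}>0.
\end{equation}
Put $k_j=\lfloor\theta^{-j}\rfloor$ and $\xi_j=\tau^jW_{k_j}(x)$. We have $|\ell(k_{j+1})-k_j|\le2$, so \eqref{sandwich} gives
$$
\tau^j\Delta_{k_{j+1}}(x)\le\xi_j-\xi_{j+1}+O(\tau^j).
$$
Moreover, $\tau^j$ is comparable to $k_{j+1}^{-\beta}$. Hence there is $c_1>0$ such that, for large $j$,
\begin{equation}\label{riccati}
\xi_j-\xi_{j+1}\ge
\begin{cases}
c_1\big(j^{-\gamma}+\xi_{j+1}^2\big),&\text{if }\beta=1,\\
c_1j^{-\gamma},&\text{if }\beta<1.
\end{cases}
\end{equation}

If $\beta<1$, then $(1-\tau)W_k(x)\ge\Delta_k(x)>0$ for large $k$. So $\xi_j$ is eventually positive, and \eqref{riccati} forces $\sum_jj^{-\gamma}<\infty$. This is false for $\gamma\le1$, which proves (b).

If $\beta=1$, the sequence $\xi_j$ is bounded. By \eqref{riccati} it is eventually strictly decreasing, its limit is $0$, and $\xi_j\ge c_1\sum_{i\ge j}i^{-\gamma}$. Thus $\gamma>1$ and $\liminf_jj^{\gamma-1}\xi_j>0$. On the other hand, $\xi_j\ge\xi_{j+1}(1+c_1\xi_{j+1})$, so
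$$
\frac1{\xi_{j+1}}-\frac1{\xi_j}\ge\frac{c_1}{1+c_1\xi_{j+1}}\ge\frac{c_1}2
$$
for large $j$. This gives $\xi_j=O(1/j)$, and therefore $\gamma\ge2$. This proves (a).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th2}\textup{(c)}]
Now $\theta^{1/3}\le\tau<1$, $W_k=S_k$, and $\omega(k)=ck^{1/3}$ with $0\le c<c_*$. Choose $\epsilon\in(0,\frac13)$ so that
\begin{equation}\label{eps}
c':=c+\epsilon<(1-3\epsilon)c_*,
\end{equation}
and let $b_0$ be given by Lemma \ref{mog}.

\emph{Step 1. The functions $F_k$.} Divide the positive integers into the blocks $B_j=[j^6,(j+1)^6)\cap\NN$, $j\ge1$. For $x\in I^\NN$, define the integers
$$
a_j=\Big\lfloor\min_{k\in B_j}S_k(x)\Big\rfloor,\qquad b_j=\Big\lceil\max_{k\in B_j}S_k(x)\Big\rceil-a_j+b_0,
$$
and set
$$
G_j=\sum_{i=1}^{j-1}\frac{\#B_i}{b_i^2},\qquad F_k=\exp\big((1-\epsilon)\kappa G_j-\epsilon k^{1/3}\big)\quad\text{for }k\in B_j.
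$$
Note that $F_k$ depends only on $x|_k$. During the block $B_i$ the walk stays in $[a_i,a_i+b_i]$. By Lemma \ref{mog}(a) and the Markov property, a prescribed value of $(a_i,b_i)_{i<j}$ has $\lambda$-probability at most $C^je^{-(1-\epsilon)\kappa G_j}$, for some constant $C$. The steps are bounded, so there are at most $(Cj^{12})^j$ possible values, after enlarging $C$. Hence
$$
\sum_k\int F_k\,d\lambda\le\sum_j\#B_j\,(C^2j^{12})^je^{-\epsilon j^2}<\infty.
$$

\emph{Step 2. A priori bounds.} Suppose that $x$ satisfies \eqref{bad}, that is,
\begin{equation}\label{bad2}
\Delta_k(x)+c'k^{1/3}>(1-\epsilon)\kappa G_j\qquad\text{for all large $j$ and all }k\in B_j.
\end{equation}
From now on, constants may depend on $x$. The right side of \eqref{bad2} is non-negative. Taking $l=k$ and $l=\ell(k)$ in the definition of $\Delta_k$, we get, for large $k$,
$$
S_k\ge-\frac{c'}{1-\tau}k^{1/3},\qquad S_k\le\tau^{-1}\big(S_{\ell(k)}+c'k^{1/3}\big).
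$$
Since $\theta^{2/5}<\tau$, the second inequality gives $S_k\le Ck^{2/5}$ by induction on $k$, if $C$ is large enough. For real $y\ge1$, write $a(y)=a_{\lfloor y\rfloor}$, $b(y)=b_{\lfloor y\rfloor}$ and $G(y)=G_{\lfloor y\rfloor}$. We have shown that, with a new constant $C$,
\begin{equation}\label{apriori}
-Cy^2\le a(y)\le Cy^{12/5}.
\end{equation}

\emph{Step 3. One inequality for each block.} Put $\vartheta=\theta^{1/6}$, and choose $\alpha\in(0,1]$ with
\begin{equation}\label{alpha}
1-\alpha+\alpha\vartheta^2=\tau.
\end{equation}
This is possible exactly because $\theta^{1/3}\le\tau<1$. Let $y$ be large, let $j=\lfloor y\rfloor$, and let $k\in B_j$ be a time at which $S_k$ is largest on $B_j$. Then
$$
S_k\ge a(y)+b(y)-b_0-1.
$$
Since $\theta k<(\vartheta y+1)^6$, the interval $[\ell(k),k]$ contains the blocks with indices $\lfloor\vartheta y+2\rfloor$ and $j-1$. So
$$
\min_{\ell(k)\le l\le k}S_l\le(1-\alpha)a(y-1)+\alpha a(\vartheta y+2)+1.
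$$
Substituting these two bounds into \eqref{bad2}, we find a large $y_0$ such that, for all $y\ge y_0$,
\begin{equation}\label{block}
(1-\epsilon)\kappa G(y)+\tau b(y)\le D(y)+c'(y+1)^2+O(1),
\end{equation}
where
$$
D(y)=(1-\alpha)a(y-1)+\alpha a(\vartheta y+2)-\tau a(y).
$$

\emph{Step 4. Averaging over scales.} We integrate \eqref{block} against $y^{-3}dy$ over $[y_0,Y]$ and let $Y\to\infty$. By \eqref{apriori}, $y^{-3}a(y)$ is bounded and $y^{-4}a(y)$ is integrable. So a bounded shift in the argument of $a$ changes the integrals only by $O(1)$, and
\begin{align*}
\int_{y_0}^Y\frac{a(y-1)}{y^3}\,dy&=\int_{y_0}^Y\frac{a(y)}{y^3}\,dy+O(1),\\
\int_{y_0}^Y\frac{a(\vartheta y+2)}{y^3}\,dy&=\vartheta^2\int_{y_0}^{\vartheta Y}\frac{a(y)}{y^3}\,dy+O(1).
\end{align*}
By \eqref{alpha} and the lower bound in \eqref{apriori},
$$
\int_{y_0}^Y\frac{D(y)}{y^3}\,dy=-\alpha\vartheta^2\int_{\vartheta Y}^Y\frac{a(y)}{y^3}\,dy+O(1)\le O(1).
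$$
Thus the right side of \eqref{block} integrates to at most $c'\log Y+O(1)$.

For the left side, note that $\#B_i=\int_i^{i+1}6z^5\,dz$, so
$$
G(y)\ge\int_1^{y-1}\frac{6z^5}{b(z)^2}\,dz.
$$
If $y_0$ is large, then $\int_{z+1}^Yy^{-3}dy\ge(1-2\epsilon)/(2z^2)$ whenever $y_0\le z\le\sqrt\epsilon\,Y$. By Fubini's theorem, the left side of \eqref{block} integrates to at least
$$
(1-3\epsilon)\int_{y_0}^{\sqrt\epsilon\,Y}\Big(3\kappa\frac{z^4}{b(z)^2}+\tau\frac{b(z)}{z^2}\Big)\frac{dz}z\ \ge\ (1-3\epsilon)c_*\log Y-O(1),
$$
where we used \eqref{cstar}. This contradicts \eqref{eps} for large $Y$. The proof of Theorem \ref{th2} is complete.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec6}

It remains to treat condition \eqref{DF} and the cases (III) and (IV) of Lemma \ref{cases}.

\begin{lemma}\label{rigid}
If \eqref{DF} holds, then $0<\HH^s(K)<+\infty$ almost surely.
\end{lemma}

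\begin{proof}
In both alternatives $N$ is constant. Let $\mu$ be the probability measure on $\partial T$ with $\mu[u]=N^{-k}$ for $u\in T_k$. Let $Q$ be a square of level $k$ that meets $\partial T$.

In the first alternative, $e^h=\#I\cdot M^\theta$ and $\mu(Q)=M^{-\ell(k)}(\#I)^{-k}$. In the second, $\psi$ is non-increasing, so $e^h=N$. Moreover a retained word is determined by its column word, so $\mu(Q)=N^{-k}$.

In both cases $\mu(Q)$ is comparable to $m^{-ks}$. The mass distribution principle gives $\HH^s(K)>0$. Covering $\partial T$ by the $O(m^{ks})$ squares of level $k$ that meet it gives $\HH^s(K)<+\infty$.
\end{proof}

The next two proofs rest on a principle familiar from random self-similar sets, see \cite{G87}. A bounded content that satisfies a mean-preserving recursion must vanish, unless the recursion is deterministic. We apply it first to projections and then to fibres.

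\begin{lemma}\label{zero1}
If $\tau=1$ and \eqref{DF} fails, then $\HH^s(K)=0$ almost surely.
\end{lemma}

\begin{proof}
Here $e^h=\EE N$. For $J\ge1$, let
$$
Y_J=\min_{\mathcal C}\sum_{w\in\mathcal C}e^{-h|w|}.
$$
The minimum is over the families $\mathcal C$ of words over $I$ of length at most $J$ such that $\bar u$ has a prefix in $\mathcal C$ for every $u\in T_J$. The empty word is allowed, so $0\le Y_J\le1$. The variable $Y_J$ depends only on $T_J$, and it decreases to a limit $Y$ as $J\to\infty$.

Fix $J$, and let $l$ be so large that $\ell(l+J)\le l$. For each $u\in T_l$, take an optimal family for $Y_J^u$. If $w$ belongs to it, the set $\{v\in[u]:\bar v\in[\bar uw]\}$ lies in one square of level $l+|w|$. These sets cover $\partial T$, so
$$
\HH^s(K)\le4\liminf_{l\to\infty}\sum_{u\in T_l}e^{-hl}Y_J^u.
$$
By Fatou's lemma, the right side has mean at most $4\EE Y_J$. It therefore suffices to show that $Y=0$ almost surely.

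Combining families for the children of the root gives $Y_{J+1}\le e^{-h}\sum_{d\in A_\emptyset}Y_J^d$. Hence $Y\le e^{-h}\sum_{d\in A_\emptyset}Y^d$. The two sides have the same mean, so
\begin{equation}\label{fix1}
Y=\frac1{\EE N}\sum_{d\in A_\emptyset}Y^d\qquad\text{a.s.}
\end{equation}
The $Y^d$ are independent copies of $Y$, and they are independent of $A_\emptyset$.

Suppose that $y:=\operatorname{ess\,sup}Y>0$. Taking essential suprema in \eqref{fix1} gives $\operatorname{ess\,sup}N\le\EE N$. So $N$ is constant, and $N\ge2$ by \eqref{assume}. Taking variances in \eqref{fix1} gives $\operatorname{Var}Y=\operatorname{Var}Y/N$, so $Y=y$ almost surely.

Since $Y_J\downarrow y$, there are $J$ and a possible value $t$ of $T_J$ for which $Y_J$ takes a value $y'<Ny/(N-1)$. Let $\mathcal C$ be an optimal family for $t$. Since \eqref{DF} fails, the following event has positive probability: $A_\emptyset$ has two digits in one column, and $T_J^d=t$ for all $d\in A_\emptyset$. On this event $A_\emptyset$ occupies at most $N-1$ columns $i$. The words $iw$, with $i$ among these columns and $w\in\mathcal C$, form an admissible family for $Y_{J+1}$. Therefore
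$$
Y\le Y_{J+1}\le\frac{N-1}Ny'<y
$$
with positive probability, a contradiction.
\end{proof}

\begin{lemma}\label{zero2}
If $M_i=M>1$ for all $i\in I$ and \eqref{DF} fails, then $\HH^s(K)=0$ almost surely.
\end{lemma}

\begin{proof}
Here $e^h=\#I\cdot M^\theta$, and $\lambda$ is the uniform Bernoulli measure. For $x\in I^\NN$ and $J\ge1$, let
$$
Y_J(x)=\min_{\mathcal C}\sum_{z\in\mathcal C}M^{-|z|}.
$$
The minimum is over the families $\mathcal C$ of words over $\DD$ of length at most $J$ such that every $u\in T_J$ with $\bar u=x|_J$ has a prefix in $\mathcal C$. Again $0\le Y_J(x)\le1$. The variable $Y_J(x)$ depends only on $T_J$ and $x|_J$, and it decreases to a limit $Y(x)$.

Put $k(j)=\lfloor j/\theta\rfloor$, so that $\ell(k(j))\le j$ and $\theta k(j)>j-1$. Fix $J$, and let $l$ be so large that $k(l)\ge l+J$. For $u\in T_l$ and $w\in I^J$, take an optimal family for $Y_J^u(w)$. Let $z$ belong to it, and put $j=l+|z|$. The set $\{v\in[uz]:\bar v\in[\bar uw]\}$ is covered by at most $(\#I)^{k(j)-l-J}$ squares of level $k(j)$, and
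$$
(\#I)^{k(j)-l-J}e^{-hk(j)}=(\#I)^{-l-J}M^{-\theta k(j)}\le(\#I)^{-l-J}M^{1-l-|z|}.
$$
As $u,w,z$ vary, these sets cover $\partial T$. Thus
$$
\HH^s(K)\le4M\liminf_{l\to\infty}\sum_{u\in T_l}(\#I\cdot M)^{-l}\int Y_J^u\,d\lambda.
$$
The right side has mean at most $4M\,\EE\int Y_J\,d\lambda$. So it suffices to show that $\EE\int Y\,d\lambda=0$.

For $i\in I$ and $x\in I^\NN$, combining families as before gives
\begin{equation}\label{fix2}
Y(ix)\le\frac1M\sum_{d\in A_\emptyset,\ \bar d=i}Y^d(x).
\end{equation}
Average over $i$, integrate with respect to $\lambda$, and take expectations. Both sides give $\EE\int Y\,d\lambda$. Hence, for all $i$ and $\lambda$-almost every $x$, equality holds in \eqref{fix2} almost surely.

Let $y(x)=\operatorname{ess\,sup}Y(x)\in[0,1]$ and $N_i^*=\operatorname{ess\,sup}N_i\ge M$. By independence, $y(ix)=M^{-1}N_i^*\,y(x)$ for $\lambda$-almost every $x$. Therefore
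$$
\int y\,d\lambda=\Big(\frac1{\#I}\sum_{i\in I}\frac{N_i^*}M\Big)\int y\,d\lambda.
$$
Since \eqref{DF} fails, $N_i^*>M$ for some $i$. So the factor in brackets exceeds $1$, and $\int y\,d\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If \eqref{CR} holds, we are in case (I) of Lemma \ref{cases}. By Theorem \ref{th2}(a) or (b) with $\gamma=3$, the measure $\HH^{\varphi_3}$ is not $\sigma$-finite on $K$. Since $\varphi_3(r)\le r^s$ for small $r$, neither is $\HH^s$. If \eqref{DF} holds, Lemma \ref{rigid} applies.

If neither condition holds, we are in case (II), (III) or (IV). Then $\HH^s(K)=0$ follows from Theorem \ref{th2}(c) with $c=0$, from Lemma \ref{zero1}, or from Lemma \ref{zero2}, respectively.
\end{proof}

\section{Examples}\label{sec7}

We first show that the number of rows alone can decide the value of the measure. The same observation then proves Corollary \ref{cor1}.

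\begin{example}\label{ex1}
Let $m=2$ and $n\ge3$. Keep the rectangles independently, with probability $\sqrt2/n$ in the left column and $1/(2n)$ in the right column. Then
$$
M_0=\sqrt2,\qquad M_1=\tfrac12,\qquad\psi(t)=\log\big(2^{t/2}+2^{-t}\big).
$$
The function $\psi$ has its minimum at $\frac23$, and $\theta\le\log2/\log3<\frac23$. So, for every $n\ge3$, we have $\tau=\frac23$, and Proposition \ref{GL} gives
$$
\dimh K=\log_23-\tfrac23<\dimb K
$$
almost surely on $\{K\neq\emptyset\}$. Condition \eqref{CR} reads $\theta>\frac8{27}$, that is, $n<2^{27/8}=10.37\ldots$. By Theorem \ref{th1},
$$
\HH^{\dimh K}(K)=\begin{cases}+\infty,&\text{if }3\le n\le10,\\0,&\text{if }n\ge11.\end{cases}
$$
For $5\le n\le10$ we have $\frac13<\beta<\frac12$, so the gain is smaller than the fluctuations of an unconditioned walk. For $n\ge11$, Theorem \ref{th2}(c) applies with $\sigma^2=\frac12(\log2)^2$, and
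$$
c_*=\frac32\Big(\frac{2\pi^2(\log2)^2}3\Big)^{1/3}\approx2.20.
$$
\end{example}

\begin{proof}[Proof of Corollary \ref{cor1}]
Increasing $n$ while keeping the digit sets $A_u$ does not change $\proj K$. So we may assume that $\theta\le\tau_0^3$. Then $\tau=\tau_0$, and we are in the situation of Theorem \ref{th2}(c). Since $\proj$ is $1$-Lipschitz, $\HH^{\phi_c}(\proj K)=0$ for $c<c_*$.

Now let $c>c_*$. Replace $\ell(k)$ by $0$ in the definitions of $Q_k$ and $\Delta_k$, and replace $\Pi$ by $\proj\circ\Pi$. The images of the sets $Q_k(v)$ then lie in distinct $m$-adic intervals of length $m^{-k}$. The proof of Proposition \ref{energy} applies without change, with $\proj K$ in place of $K$.

Take the measure $\nu$ used for Theorem \ref{th2}(c) in Section \ref{sec4}. It was built with $f=0$, so $S_l$ is bounded below by a constant on its support, uniformly in $l\ge0$. Hence \eqref{gain} remains true for the new $\Delta_k$, and so does \eqref{hyp}. This gives $\HH^{\phi_c}(\proj K)=+\infty$.
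\end{proof}

\begin{example}\label{ex2}
Keep each of the $mn$ rectangles independently with the same probability $p$, where $1/(mn)<p<1$. This is homogeneous fractal percolation on the $m\times n$ grid. The mean fibres are uniform and \eqref{DF} fails, so $\HH^{\dimh K}(K)=0$ almost surely on $\{K\ne\emptyset\}$.

The same conclusion holds if $A$ is chosen uniformly among the sets of exactly $N$ rectangles, where $2\le N<mn$. Thus a constant number of rectangles is not enough for positive measure, although it is enough on a square grid.
\end{example}

\end{document}
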